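\documentclass[11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
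\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Classification of soliton clusters for 1D NLS]{Classification of soliton clusters for 1D NLS, with or without a repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the one-dimensional focusing nonlinear Schr\"odinger equation, with power $p>2$, $p\neq5$, and a delta potential of strength $\Ga\ge0$, $\Ga\ne2$, which converge in $H^1$ to a sum of $N\ge2$ separating copies of one soliton. We assume neither symmetry nor a rate of convergence. For $p<5$ we assume that the relative phases do not keep slipping through $\pi$. We prove that such solutions exist if and only if $\Ga<2$, that their phases synchronize, and that their positions follow an explicit logarithmic law. We then find all of them. Up to phase and translation, each possible arrangement of the solitons gives a manifold homeomorphic to $\R^{2N-2}$ if $p<5$, and to $\R^{2N-1}$ if $p>5$. The results are new already without potential.
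\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background}

This paper concerns the equation
\begin{equation}\label{NLS}
 i\p_tu+\p_x^2u-\Ga\delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u,\qquad x\in\R,
\end{equation}
under the standing assumptions
\begin{equation}\label{ass}
 p>2,\quad p\neq5,\qquad \Ga\ge0,\quad \Ga\neq2 .
\end{equation}
The case $\Ga=0$, the usual NLS, is included throughout. The operators $D_0=-\p_x^2+1$ and $D=D_0+\Ga\delta$ are understood as maps $H^1\to H^{-1}$. Equation~\eqref{NLS} is locally well-posed in $H^1(\R)$ (see \cite{FOO}) and conserves the mass and the action
\[
 M(u)=\tfrac12\|u\|_2^2,\qquad S(u)=\tfrac12\lan Du,u\ran-\int F(u),\qquad F(u)=\frac{|u|^{p+1}}{p+1}.
\]
When $\Ga=0$ we write $S_0$ for $S$. In that case the momentum $P(u)=\frac12\im\int\bar u\,\p_xu$ is conserved too, and there is the soliton $e^{it}Q(x)$, where
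\[
 Q(x)=c_p\big[2\cosh\big(\tfrac{p-1}2x\big)\big]^{-\frac2{p-1}},\qquad c_p=[2(p+1)]^{\frac1{p-1}},\qquad D_0Q=Q^p .
\]

Multi-solitons with distinct velocities interact weakly. They were constructed in \cite{MM,CMM}; see \cite{CF} for their uniqueness. When the solitons share the same velocity and frequency, their motion is caused entirely by the overlap of their tails. For the integrable equation ($p=3$, $\Ga=0$) this regime contains the multiple-pole solutions \cite{ZS,Olm,Sch}. Without integrability, Nguy\~{\^e}n \cite{Ngu} constructed an even two-soliton with separation about $2\log t$. His method works in every dimension and also places solitons on a regular polygon, but it relies on symmetry. Gustafson and Inui \cite{GI} constructed an even logarithmic two-soliton of~\eqref{NLS} for $\Ga<\frac32$. For $\Ga>2$ they excluded solutions which converge to such a pair at the rate $1/t$, and they conjectured that the threshold is $\Ga=2$. For $p>5$ these solutions lie at the level of the action studied in \cite{GI2}.

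These constructions leave the basic questions open. Is the logarithmic law forced? Are the known solutions unique? Can three or more solitons on a line behave in this way, and what are all the solutions that do?

For some real-valued models there are answers. Jendrej \cite{Jen} described the two-solitons of unstable gKdV equations, and C\^ote, Martel and Yuan \cite{CMY} treated the damped Klein--Gordon equation. For scalar fields, Jendrej, Kowalczyk and Lawrie \cite{JKL} classified kink-antikink pairs, and Jendrej and Lawrie \cite{JL} classified clusters of any number of kinks. The last work is the closest in spirit to ours. See \cite{LY} for a recent construction and a survey.

For NLS each soliton also carries a phase and a frequency. The force between two neighbours may have either sign, they exchange mass, and for $p<5$ this exchange has negative energy. The formal reduced dynamics is the complex Toda chain when $p=3$ \cite{GKUE}. For other powers it is a non-integrable system, in which fractal scattering of two solitons has been observed \cite{ZY}. A rigorous finite-time description of two cubic solitons is given in \cite{HL}.

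\subsection{Main results}

Let $N\ge2$. A solution $u\in C([T,\infty);H^1)$ of~\eqref{NLS} is an \emph{$N$-cluster} if there are continuous real functions $z_k(t),\theta_k(t)$ such that, as $t\to\infty$,
\begin{equation}\label{cluster}
 \Big\|u(t)-\sum_{k=1}^Ne^{i\theta_k(t)}Q(\cdot-z_k(t))\Big\|_{H^1}\to0,\qquad z_{k+1}(t)-z_k(t)\to\infty,
\end{equation}
and, if $\Ga>0$, $|z_k(t)|\to\infty$. We write $\phi_k=\theta_{k+1}-\theta_k$. The cluster has \emph{no phase slips} if the $\theta_k$ can be chosen so that
\begin{equation}\label{noslip}
 \limsup_{t\to\infty}|\phi_k(t)|\le\pi,\qquad 1\le k<N .
\end{equation}
This holds if each $e^{i\phi_k}$ has a limit, as in \cite{Ngu,GI}. It can fail only if two neighbours have exactly opposite phases at arbitrarily large times.

If $\Ga>0$, let $n\in\{0,\dots,N\}$ be the number of solitons to the left of the origin. If $\Ga=0$, put $n=N/2$. Set
\[
 \nu_k=2(k-n)-1,\qquad M_0=M(Q),\qquad K=\frac{4c_p^2}{M_0},\qquad \mu=\frac{p-1}{5-p},\qquad r=\frac{\Ga}{2+\Ga},
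\]
and define the interaction potential
\begin{equation}\label{U}
 U(z,\theta)=K\sum_{k=1}^{N-1}e^{z_k-z_{k+1}}\cos\phi_k-\frac{Kr}2\big|e^{z_n+i\theta_n}+e^{-z_{n+1}+i\theta_{n+1}}\big|^2 .
\end{equation}
Here $z_0=-\infty$, $z_{N+1}=+\infty$, and the last term is absent when $\Ga=0$. We call $(\Ga,n)$ \emph{admissible} if
\[
 \Ga=0,\qquad\text{or}\qquad 0<\Ga<2\ \text{ and }\ 1\le n\le N-1 .
\]
In that case there is a unique $\xi\in\R^N$ with $\p_zU(\xi,0)=-\nu$, normalized by $\sum\xi_k=0$ if $\Ga=0$ (Proposition~\ref{Uprop}). Our first result says that only one asymptotic behaviour is possible.

\begin{theorem}\label{rigidity}
Assume~\eqref{ass} and let $u$ be an $N$-cluster. If $p<5$, assume that it has no phase slips. Then $(\Ga,n)$ is admissible. Moreover there are $\theta_*,x_*\in\R$, with $x_*=0$ if $\Ga>0$, such that for large $t$
\[
 \Big\|u(t)-e^{i(t+\theta_*)}\sum_{k=1}^NQ(\cdot-x_*-\xi_k-\nu_k\log t)\Big\|_{H^1}\lec t^{-\eta},
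\]
where $\eta>0$ depends only on $p,\Ga,N$.
\end{theorem}

For example,
\[
 z_{k+1}-z_k=\log\frac{Kt^2}{k(N-k)}+o(1)\quad(\Ga=0),\qquad
 z_2-z_1=\log\Big(\frac{2-\Ga}{2+\Ga}Kt^2\Big)+o(1)\quad(N=2).
\]
By phase invariance, and translation invariance when $\Ga=0$, it remains to describe the set $\cC$ of solutions satisfying
\begin{equation}\label{normal}
 \Big\|u(t)-e^{it}\sum_{k=1}^NQ(\cdot-\xi_k-\nu_k\log t)\Big\|_{H^1}\to0 .
\end{equation}
Solutions which agree for large $t$ are identified.

\begin{theorem}\label{classification}
Assume~\eqref{ass} and let $(\Ga,n)$ be admissible. Put $N_*=2N-2$ if $p<5$, and $N_*=2N-1$ if $p>5$. There are a bounded open convex set $B\subset\R^{N_*}$, a time $T_0$, and solutions $u_{T,b}\in\cC$ defined on $[T,\infty)$, for $T\ge T_0$ and $b\in B$, such that:
\begin{enumerate}
\item for each $T$, the map $B\ni b\mapsto u_{T,b}(T)\in H^1$ is bi-Lipschitz;
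\item the sets $\cC_T=\{u_{T,b}:b\in B\}$ increase with $T$, and their union is all of $\cC$;
\item with the topology given by the charts $b\mapsto u_{T,b}$, the set $\cC$ is homeomorphic to $\R^{N_*}$.
\end{enumerate}
\end{theorem}

In particular, for $p<5$ the solutions of \cite{Ngu} (in one dimension, with $p>2$) and of \cite{GI} are unique in the following sense.

\begin{corollary}\label{even}
Let $2<p<5$ and $0\le\Ga<2$. Up to phase rotation and time translation, \eqref{NLS} has exactly one even $2$-cluster. There are also $2$-clusters satisfying~\eqref{normal} which are not even about any point.
\end{corollary}

\begin{remark}
For $p>5$ the two theorems classify all clusters, with no further hypothesis. For $N\ge3$, even the existence of a cluster appears to be new outside the integrable case. The theorems also show that the threshold $\Ga=2$ predicted in \cite{GI} for symmetric pairs governs every $N$ and every splitting $1\le n\le N-1$.
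\end{remark}

\begin{remark}
Of the $N_*$ parameters, $N-1$ come from the positions, one of them being time translation. For $p<5$ the other $N-1$ come from the relative phases. For $p>5$ the other $N$ come from the exponentially decaying modes of the individual solitons. For $p=3$, $\Ga=0$, adding phase and translation gives $2N$, the number of real parameters of the $N$-th order pole solutions with a given eigenvalue.
\end{remark}

\begin{remark}
Other common frequencies, and other common velocities when $\Ga=0$, are reached by scaling and Galilean transformations. We do not treat $\Ga=2$, where the forces in~\eqref{U} can cancel, nor $p=5$ or $p\le2$. We do not know whether clusters with phase slips exist when $p<5$.
\end{remark}

\subsection{Strategy and guide}

Section~\ref{approx} sets up the reduction to a finite-dimensional system. To each soliton we attach the wave reflected from its tail by the potential. This takes the place of the cut-off and the perturbed eigenfunction of \cite{GI}, and it gives the force law
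\[
 \ddot z\approx\p_zU,\qquad\ddot\theta\approx-\mu\,\p_\theta U .
\]
For a general cluster, the terms quadratic in the remainder may be as large as these forces. We remove them by correcting the velocities and frequencies with the localized momentum and mass of the remainder. Corrections of this type are used in \cite{Jen,JKL,JL}; see also \cite{Ngu}.

Theorem~\ref{rigidity} is proved in Section~\ref{rigid}. The main new ingredient is a Lyapunov function for the rescaled reduced system, in the spirit of McGehee's analysis of collisions \cite{McG}. It needs no integrability and tolerates $o(1)$ relative errors. For $p<5$ it contains a virial term in the phase variables, which outweighs the negative energy of mass exchange. This is where \eqref{noslip} enters.

Theorem~\ref{classification} is a stable manifold theorem. In Section~\ref{construction} we deduce it from two uniform estimates, which are proved in Section~\ref{uniform}. Both rest on one linear energy inequality. Its functional is the localized one of \cite{MMT,Ngu}, with a linear term added as in \cite{GI}. The decaying directions are selected by a topological argument as in \cite{CMM}. The computations concerning $U$ and the approximate solution are postponed to Sections~\ref{Uproof} and~\ref{forceproof} and to the appendix.

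\subsection{Notation}

We write $\|\cdot\|$ for the $H^1$ norm, which controls the $L^\infty$ norm. The pairing $\lan g,h\ran=\re\int g\bar h$ is extended to $H^{-1}\times H^1$. Derivatives of $f$ and $F$ are taken over $\R$; since $p>2$, $f\in C^2$ and $F\in C^3$. Constants in $\lec$, $\approx$ and $O(\cdot)$ may depend on $p,\Ga,N$, and in Section~\ref{rigid} on the given solution. We put $\one=(1,\dots,1)$. No decimal exponent below is meant to be sharp.

We work with $\psi=e^{-it}u$, which solves
\begin{equation}\label{psi}
 i\p_t\psi=S'(\psi)=D\psi-f(\psi).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximate solution, force law, modulation}\label{approx}

\subsection{The interaction potential}

The size of the interactions is measured by
\[
 w(z)=\sum_{k=1}^{N-1}e^{z_k-z_{k+1}}+e^{2z_n}+e^{-2z_{n+1}},
\]
where the last two terms are omitted if $\Ga=0$. For all $z\in\R^N$ and $s\in\R$,
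\begin{equation}\label{homog}
 w(z+s\nu)=e^{-2s}w(z),\qquad U(z+s\nu,\theta)=e^{-2s}U(z,\theta),\qquad\nu\cdot\p_zU=-2U .
\end{equation}

\begin{proposition}\label{Uprop}
Assume~\eqref{ass}.
\begin{enumerate}
\item $|\nabla U|\approx w$ and $|\nabla^2U|\lec w$.
\item $\nu\cdot z$ is bounded below on each set $\{w\le C\}$.
\item If $(\Ga,n)$ is admissible, then $\xi$ exists and is unique. Conversely, suppose that along a sequence $(z,\theta)$, $w(z)$ is bounded and $\nabla U\to(-\nu,0)$. Then $(\Ga,n)$ is admissible, $e^{i\phi_k}\to1$, and $z\to\xi$ (after subtracting the mean of $z$, if $\Ga=0$).
\item In the admissible case, each of the matrices $A_z=\p_z^2U(\xi,0)$ and $A_\theta=-\p_\theta^2U(\xi,0)$ has exactly $N-1$ positive eigenvalues. We have $\ker A_\theta=\R\one$, and $\ker A_z$ is $\R\one$ if $\Ga=0$ and $\{0\}$ if $\Ga>0$. Also $A_z\nu=2\nu$ and $\p_z\p_\theta U(\xi,0)=0$.
\end{enumerate}
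\end{proposition}

The proof is in Section~\ref{Uproof}.

\subsection{The approximate solution}

The parameters are $q=(z,\theta,v,\omega)\in\R^{4N}$, and $\p_a$ denotes the derivative in one of these $4N$ coordinates. Given also a remainder $\ep\in H^1$, put
\[
 d=\|\ep\|+|v|+|\omega-\one|+\sqrt w .
\]
We always take $d$ small. Let $Q_\omega=\omega^{1/(p-1)}Q(\sqrt\omega\,\cdot)$ and
\begin{gather*}
 Q_k(x)=e^{i\theta_k+iv_k(x-z_k)/2}Q_{\omega_k}(x-z_k),\qquad\beta_k=\sqrt{\omega_k}+\tfrac i2\sgn(z_k)v_k,\\
 C_k(x)=-\frac{\Ga}{2\beta_k+\Ga}\,Q_k(0)\,e^{-\beta_k|x|},\qquad R=R(q)=\sum_{k=1}^N(Q_k+C_k).
\end{gather*}
Thus $C_k$ is the reflected wave, and it vanishes if $\Ga=0$. Free solitons move along the vector field
\[
 X(q)=(v,\Omega,0,0),\qquad\Omega_k=\omega_k-1+v_k^2/4,
\]
in the sense that $iX\cdot\p_qQ_k=S_0'(Q_k)$. We define the error $\Psi=\Psi(q)$ by
\begin{equation}\label{Psi}
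 iX\cdot\p_qR=S'(R)+\Psi .
\end{equation}

\subsection{The force law}

Since $M(Q_\omega)=\omega^{1/(2\mu)}M_0$, the antisymmetric matrix $\lan i\p_{a'}Q_k,\p_aQ_k\ran$ at $(v_k,\omega_k)=(0,1)$ has as its only nonzero entries, up to transposition,
\begin{equation}\label{gram}
 \lan i\p_{\omega_k}Q_k,\p_{\theta_k}Q_k\ran=\frac{M_0}{2\mu},\qquad\lan i\p_{v_k}Q_k,\p_{z_k}Q_k\ran=-\frac{M_0}2 .
\end{equation}

\begin{proposition}\label{force}
For small $d$,
\begin{gather}
 \|\Psi\|+\|\p_q\Psi\|+\|\p_q^2\Psi\|_2\lec w^{0.98},\label{Psiest}\\
 \lan i\p_{a'}R,\p_aR\ran=\sum_k\lan i\p_{a'}Q_k,\p_aQ_k\ran+O(w^{0.98}),\label{gram2}\\
 \lan\Psi,\p_aR\ran=\frac{M_0}2\p_aU+O(d^{2.6})\qquad\text{for }a\in\{z_k,\theta_k\},\label{law}\\
 S(R)=NS_0(Q)+\frac{M_0}2\Big(\frac{|v|^2}2-\frac{|\omega-\one|^2}{2\mu}-U\Big)+O(d^{2.6}).\label{SR}
\end{gather}
Moreover $M(R)=NM_0+\frac{M_0}{2\mu}\sum(\omega_k-1)+O(d^{1.96})$ and $P(R)=\frac{M_0}2\sum v_k+O(d^{1.96})$.
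\end{proposition}

The proof is in Section~\ref{forceproof}.

\subsection{Parameter modulation}

By \eqref{gram} and~\eqref{gram2}, the matrix $\lan i\p_{a'}R,\p_aR\ran$ is uniformly invertible. So, by the implicit function theorem, any $\psi$ close to $R(q')$ can be written as
\begin{equation}\label{decomp}
 \psi=R(q)+\ep,\qquad\lan i\ep,\p_aR\ran=0\quad\text{for all }a,
\end{equation}
with $|q-q'|+\|\ep\|\lec\|\psi-R(q')\|$. The decomposition is locally unique and Lipschitz in $\psi$. If $\psi$ solves~\eqref{psi}, then $\psi\in C^1_tH^{-1}$, and so $q$ is $C^1$ in time. Put
\[
 m=\dot q-X(q),\qquad H=D-f'(R),\qquad\cN=f(R+\ep)-f(R)-f'(R)\ep .
\]
Then \eqref{psi} and \eqref{Psi} give
\begin{equation}\label{epeq}
 i\p_t\ep=H\ep-\Psi-\cN-im\cdot\p_qR .
\end{equation}
Differentiate \eqref{Psi} in $q_a$ and pair with $\ep$. The term containing $\p_aX$ vanishes by~\eqref{decomp}, and we get
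\[
 \lan H\ep,\p_aR\ran+\lan i\ep,X\cdot\p_q\p_aR\ran=-\lan\ep,\p_a\Psi\ran .
\]
Hence the time derivative of the orthogonality conditions reads
\begin{equation}\label{modeq}
 \lan im\cdot\p_qR,\p_aR\ran-\lan i\ep,m\cdot\p_q\p_aR\ran=-\lan\Psi+\cN,\p_aR\ran-\lan\ep,\p_a\Psi\ran .
\end{equation}
This linear system defines $m=m(q,\ep)$ for every small $\ep\in H^1$. Write $m=m^0(q)+m^1(q,\ep)$, where $m^0=m(q,0)$. By Proposition~\ref{force},
\begin{equation}\label{mest}
 |m^0|+|\p_qm^0|+|\p_q^2m^0|\lec w^{0.98},\qquad|m^1|\lec(\|\ep\|+w^{0.98})\|\ep\| .
\end{equation}
In particular $|m|\lec d^{1.96}$. The matrix in~\eqref{modeq} differs from the one given by~\eqref{gram} by $O(d)$, so \eqref{law} yields
\begin{equation}\label{mv}
\begin{split}
 m_{v_k}&=\p_{z_k}U+\frac2{M_0}\lan\cN,\p_{z_k}R\ran+O(d^{2.6}),\\
 m_{\omega_k}&=-\mu\,\p_{\theta_k}U-\frac{2\mu}{M_0}\lan\cN,\p_{\theta_k}R\ran+O(d^{2.6}).
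\end{split}
\end{equation}

\subsection{Localized mass and momentum}

Fix a smooth $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\ell=\frac14\log\frac1w$ and $\chi_k=\chi((x-z_k)/\ell)$. If $\Ga>0$ then $|z_k|\ge2\ell$, so $\chi_k$ vanishes near the origin. Define
\[
 M_k(h)=\frac12\int\chi_k|h|^2,\qquad P_k(h)=\frac12\im\int\chi_k\bar h\,\p_xh,\qquad B_a(h)=\frac12\int F'''(R)[\p_aR,h,h].
\]

\begin{lemma}\label{local}
Let $q(t)$ be $C^1$ with $|\dot q|\le1$, and let $h,g\in C_tH^1$ satisfy
\begin{equation}\label{lin}
 i\p_th=Hh-g .
\end{equation}
Then
\begin{gather}
 \Big|\frac d{dt}M_k(h)-B_{\theta_k}(h)\Big|+\Big|\frac d{dt}P_k(h)+B_{z_k}(h)\Big|\lec\frac{\|h\|^2}\ell+\|g\|_2\|h\|,\label{MP}\\
 \frac d{dt}\frac12\lan Hh,h\ran=\lan Hh,ig\ran-\sum_a\dot q_aB_a(h).\label{Hdot}
\end{gather}
\end{lemma}

\begin{proof}
The source $f'(R)h+g$ lies in $C_tH^1$, and $H^1$ is the form domain of $D$. So the usual regularization justifies the following computations, and it gives \eqref{Hdot} directly.

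All derivatives of $\chi_k$, including $\p_t\chi_k$, are $O(1/\ell)$. Up to errors bounded by the right side of~\eqref{MP}, we therefore have
\[
 \frac d{dt}M_k=-\int\chi_kF''(R)[ih,h],\qquad\frac d{dt}P_k=-\int\chi_kF''(R)[\p_xh,h].
\]
Phase invariance of $F$ gives $2F''(R)[ih,h]=-F'''(R)[iR,h,h]$. In the second integral we integrate by parts. With the same errors, the two derivatives become
\[
 \frac12\int F'''(R)[i\chi_kR,h,h]\qquad\text{and}\qquad\frac12\int F'''(R)[\chi_k\p_xR,h,h].
\]
Finally, $i\chi_kR-\p_{\theta_k}R$ and $\chi_k\p_xR+\p_{z_k}R$ are $O(w^{0.1})$ in $L^\infty$.
\end{proof}

\subsection{Coercivity}

We use the following known facts about $L=D_0-f'(Q)$; see \cite{Wein,DR,CMM} and \cite[Section 1.2]{Ngu}. If $p<5$, then $\lan Lh,h\ran\gec\|h\|^2$ for all $h$ orthogonal to $Q$, $xQ$, $iQ'$ and $i\p_\omega Q_\omega|_{\omega=1}$. If $p>5$, there are $\kappa_0>0$ and nonzero smooth, exponentially decaying functions $Y^\pm$ with $LY^\pm=\pm i\kappa_0Y^\pm$. The same inequality then holds if $h$ is also orthogonal to $iY^+$ and $iY^-$.

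For $p>5$ define $\alpha^\pm=\alpha^\pm[h]\in\R^N$ by
\[
 \alpha_k^\pm=\lan ih,Y_k^\mp\ran,\qquad Y_k^\pm=e^{i\theta_k}Y^\pm(\cdot-z_k).
\]
For $p<5$ all terms containing $\alpha^\pm$ are to be omitted. Since $\Ga\ge0$, the standard localization argument \cite{MMT,CMM} gives, for small $d$ and all $h\in H^1$,
\begin{equation}\label{coercive}
 \lan Hh,h\ran\ge c\|h\|^2-C\Big(\sum_a\lan ih,\p_aR\ran^2+|\alpha^+|^2+|\alpha^-|^2\Big).
\end{equation}
Pairing \eqref{lin} with $Y_k^\mp$ gives
\begin{equation}\label{alpha}
 |\dot\alpha^\pm\mp\kappa_0\alpha^\pm|\le o(1)\|h\|+C\|g\|_2,
\end{equation}
where $o(1)\to0$ as $w+|v|+|\omega-\one|+|\dot q|\to0$. When $h$ is not specified, $\alpha^\pm$ means $\alpha^\pm[\ep]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction and classification of the clusters}\label{construction}

In this section and the next, $(\Ga,n)$ is admissible. We state three propositions and derive the main results from them.

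\subsection{The logarithmic regime}

Measure the deviation from the expected trajectory by
\[
 \z=(\z_1,\z_2,\z_3,\z_4)=\big(z-\xi-\nu\log t,\ \theta,\ tv-\nu,\ t(\omega-\one)\big).
\]
For small $\z$ and large $t$ we have $w\approx t^{-2}$ and $|v|+|\omega-\one|\lec t^{-1}$. We write the equation $\dot q=X+m$ as
\begin{equation}\label{zeq}
 t\dot\z=\cL\z+\cR(t,\z,\ep),\qquad\cL\z=(\z_3,\ \z_4,\ \z_3+A_z\z_1,\ \z_4+\mu A_\theta\z_2).
\end{equation}
The remainder $\cR$ is estimated in Section~\ref{parest}.

The eigenvalues of $\cL$ are the roots of $s^2-s=A$, where $A$ runs over the eigenvalues of $A_z$ and of $\mu A_\theta$. If $A>0$, one root is negative and one is positive. If $A=0$, the roots are $0$ and $1$. If $A<0$, both have positive real part. Thus
\[
 \R^{4N}=E_s\oplus E_0\oplus E_u,\qquad\z=\z_s+\z_0+\z_u,
\]
where $E_s$ and $E_u$ are the stable and unstable subspaces and $E_0=\ker\cL$. By Proposition~\ref{Uprop}(4), $\dim E_s=2N-2$ if $p<5$, and $\dim E_s=N-1$ if $p>5$. The space $E_0$ is spanned by the common phase and, if $\Ga=0$, the common translation.

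Choose $\eta\in(0,\frac1{10}]$, and an inner product on $\R^{4N}$ for which the three subspaces are orthogonal, so that
\begin{equation}\label{gap}
 (\cL\z,\z)\le-4\eta|\z|^2\ \text{ on }E_s,\qquad(\cL\z,\z)\ge4\eta|\z|^2\ \text{ on }E_u .
\end{equation}
We say that a solution is \emph{trapped} on a time interval if it has there a decomposition~\eqref{decomp} with
\[
 |\z(t)|\le t^{-2\eta},\qquad\|\ep(t)\|\le t^{-1.9}.
\]
Its \emph{stable coordinates} are
\[
 \Pi(t)=\big(t^{5\eta/2}\z_s(t),\ t^{1.93}\alpha^-(t)\big)\in\R^{N_*}.
\]
Let $B$ be the product of the open unit balls of $E_s$ and $\R^N$, with only the first factor if $p<5$.

\begin{proposition}\label{enter}
Under the hypotheses of Theorem~\ref{rigidity}, $(\Ga,n)$ is admissible. After a phase rotation, and a translation if $\Ga=0$, the solution has for large $t$ a decomposition~\eqref{decomp} with
\[
 |\z(t)|\lec t^{-3\eta},\qquad\|\ep(t)\|\lec t^{-1.96}.
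\]
\end{proposition}

\begin{proposition}\label{shoot}
Let $T_0$ be large and $T\ge T_0$.
\begin{enumerate}
\item For all $T_1>T$ and $b\in B$ there is a solution trapped on $[T,T_1]$, with $\Pi(T)=b$ and $\Pi(t)\in\bar B$ on $[T,T_1]$.
\item If a solution is trapped on $[T,\infty)$ and $\Pi(t)\in\bar B$ for all $t\ge T$, then $\Pi(t)\in B$ for all $t>T$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{difference}
Let $T_0\le T<T_1$, and let $\psi,\tilde\psi$ be trapped on $[T,T_1]$. Then
\[
 \sup_{[T,T_1]}\big(t^\eta|\z-\tilde\z|+t^{1/2}\|\ep-\tilde\ep\|\big)\lec|\Pi(T)-\tilde\Pi(T)|+T_1^{-\eta}.
\]
\end{proposition}

Proposition~\ref{enter} is proved in Section~\ref{rigid}, and Theorem~\ref{rigidity} follows from it at once. The other two propositions are proved in Section~\ref{uniform}.

\subsection{Proof of Theorem~\ref{classification}}

Fix $T\ge T_0$ and $b\in B$. By Proposition~\ref{difference}, the solutions of Proposition~\ref{shoot}(1) are Cauchy in $H^1$ as $T_1\to\infty$, locally uniformly in time. Their limit solves~\eqref{psi} and is trapped on $[T,\infty)$, with $\Pi(T)=b$ and $\Pi(t)\in\bar B$. Multiplying it by $e^{it}$ gives $u_{T,b}\in\cC$.

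Let $T_1\to\infty$ in Proposition~\ref{difference}. This shows that $u_{T,b}$ is the only solution trapped on $[T,\infty)$ with $\Pi(T)=b$, and that $u_{T,b}(T)$ is Lipschitz in $b$. Conversely, $\Pi(T)$ is a Lipschitz function of $u(T)$. This proves (1).

By Proposition~\ref{shoot}(2) and uniqueness, $\cC_T\subset\cC_{T'}$ for $T'>T$. Any $u\in\cC$ is a cluster without phase slips, and for it no rotation or translation is needed in Proposition~\ref{enter}. So for large $T$ it is trapped on $[T,\infty)$ and $\Pi(T)\in B$. Hence $u\in\cC_T$, which proves (2).

The transition map $B\to B$ which sends $b$ to the value $\Pi(T')$ of $u_{T,b}$ is continuous. It is injective by uniqueness for the Cauchy problem, and therefore open by invariance of domain. So $\cC$ is an increasing union of open subsets homeomorphic to $\R^{N_*}$. By Brown's theorem \cite{Bro}, such a space is homeomorphic to $\R^{N_*}$. \qed

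\subsection{Proof of Corollary~\ref{even}}

Here $N=2$ and $n=1$. The reflection $x\mapsto-x$ exchanges the two solitons and changes the signs of $z$ and $v$. Its action on $\z$ commutes with $\cL$, and after averaging the inner product we may assume that it is an isometry. The space $E_s$ is spanned by $\z^{(1)}=(\nu,0,-\nu,0)$, which the reflection fixes, and by a vector $(0,\nu,0,s\nu)$, which it reverses.

By uniqueness, $u_{T,b}$ is even if and only if $b\in\R\z^{(1)}$. A solution in $\cC$ can only be even about the origin. So both kinds of cluster exist.

An even $2$-cluster has $z_1=-z_2$ and $\theta_1=\theta_2$ modulo $2\pi$, by uniqueness of~\eqref{decomp}. It therefore has no phase slips, and a phase rotation puts it in $\cC$. Let $\psi,\tilde\psi$ come from two even elements of $\cC$, and let $T$ be large. For $|t_0|\le T^{1-11\eta/4}$, Proposition~\ref{enter} shows that the deviation of $\psi(\cdot+t_0)$ is
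\[
 \frac{t_0}t\z^{(1)}+O\big(t^{-3\eta}+t_0^2t^{-2}\big),\qquad t\ge T,
\]
and that this solution is trapped on $[T,\infty)$. Its stable part at time $T$ lies in $\R\z^{(1)}$, and so does $\tilde\z_s(T)=O(T^{-3\eta})$. By the intermediate value theorem the two agree for some such $t_0$. Proposition~\ref{difference} then gives $\tilde\psi=\psi(\cdot+t_0)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform estimates}\label{uniform}

Throughout this section $\delta_0>0$ is a small constant, $t\ge T_0$ is large, and
\begin{equation}\label{regime}
 |\z|\le\delta_0,\qquad t\|\ep\|\le\delta_0 .
\end{equation}

\subsection{Modulation parameter estimates}\label{parest}

The next lemma is proved in the appendix. It needs care only for $2<p<3$, where $f''$ is not Lipschitz.

\begin{lemma}\label{nonlin}
Under~\eqref{regime}, with $\epsilon_t=\|\ep\|+t^{-1.96}$,
\[
 \big\|\big(f'(R+\ep)-f'(R)\big)h\big\|\lec\epsilon_t\|h\|,\qquad\|\cN\|+|\p_qm^1|\lec\epsilon_t\|\ep\|,\qquad|\p_\ep m|\lec\epsilon_t .
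\]
\end{lemma}

By \eqref{homog}, $t^2\nabla U(z,\theta)=\nabla U(\xi+\z_1,\z_2)$. So $\cR=\cR_1+\cR_2+\cR_3$, where
\begin{align*}
 \cR_1&=\big(0,\ 0,\ \nu+\p_zU(\xi+\z_1,\z_2)-A_z\z_1,\ -\mu\,\p_\theta U(\xi+\z_1,\z_2)-\mu A_\theta\z_2\big),\\
 \cR_2&=\big(tm_z^0,\ tm_\theta^0+\tfrac t4(v_k^2)_k,\ t^2(m_v^0-\p_zU),\ t^2(m_\omega^0+\mu\,\p_\theta U)\big),\\
 \cR_3&=\big(tm_z^1,\ tm_\theta^1,\ t^2m_v^1,\ t^2m_\omega^1\big).
\end{align*}
The term $\cR_1$ is smooth, vanishes to second order at $\z=0$, and does not depend on $\z_0$. By \eqref{mest}, and \eqref{mv} with $\ep=0$, we have $|\cR_2|\lec t^{-0.6}$ and $|\p_\z^2\cR_2|\lec t^{0.04}$. These bounds hold on a slightly larger ball, so interpolation gives $|\p_\z\cR_2|\lec t^{-0.28}$. The term $\cR_3$ is controlled by \eqref{mest} and Lemma~\ref{nonlin}. We conclude that, if $\|\ep\|\le t^{-1.9}$,
\begin{equation}\label{Rest}
 |\cR|\lec|\z_s+\z_u|^2+t^{-0.6},\qquad|\p_\z\cR|\lec|\z|+t^{-0.28},\qquad|\p_\ep\cR|\lec t^{0.1}.
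\end{equation}

\subsection{Energy estimate}

\begin{lemma}\label{energy}
Let $q$ be $C^1$ on $[T,T_1]$, $T\ge T_0$, with $|\z|\le\delta_0$ and $|\dot q-X|\le t^{-3/2}$. Let $h\in C_tH^1$ solve~\eqref{lin} with $g=g_1+g_2$, where $g_1,g_2\in C_tH^1$ and $g_2\in C_t^1L^2$. Suppose that on $[T,T_1]$
\[
 \sum_a|\lan ih,\p_aR\ran|+t\|g_1\|+\|g_2\|+t\|\p_tg_2\|_2\le At^{-1/2}.
\]
Then $\cX=\sup_{[T,T_1]}t^{1/2}\|h\|$ satisfies
\[
 \cX\lec A+T_1^{1/2}\|h(T_1)\|+T^{1/2}|\alpha^-[h](T)| .
\]
\end{lemma}

\begin{proof}
Consider
\[
 \cE=\frac12\lan Hh,h\ran+\sum_k\big(\Omega_kM_k(h)-v_kP_k(h)\big)-\lan g_2,h\ran .
\]
We have $|\Omega|+|v|\lec t^{-1}$, $|\dot\Omega|+|\dot v|\lec t^{-3/2}$ and $\ell\approx\log t$. The terms $B_a$ in \eqref{MP} and \eqref{Hdot} cancel in $\dot\cE$, up to $O(t^{-3/2}\|h\|^2)$. Also
\[
 \frac d{dt}\lan g_2,h\ran=\lan\p_tg_2,h\ran+\lan Hh,ig_2\ran+\lan g_2,ig_1\ran .
\]
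Therefore
\[
 |\dot\cE|\lec\frac{\|h\|^2}{t\log t}+\Big(\|g_1\|+\frac{\|g_2\|}t+\|\p_tg_2\|_2\Big)\|h\|+\|g_1\|\|g_2\|\lec\frac1{t^2}\Big(\frac{\cX^2}{\log T}+A\cX+A^2\Big).
\]
Integrating from $t$ to $T_1$,
\[
 t\lan Hh,h\ran\lec T_1\|h(T_1)\|^2+\frac{\cX^2}{\log T}+A\cX+A^2 .
\]
If $p>5$, integrate \eqref{alpha} backward from $T_1$ for $\alpha^+$, and forward from $T$ for $\alpha^-$. This gives
\[
 t^{1/2}|\alpha^\pm[h](t)|\lec o(1)\cX+A+T_1^{1/2}\|h(T_1)\|+T^{1/2}|\alpha^-[h](T)|,
\]
where $o(1)\to0$ as $T_0\to\infty$. Insert these bounds in~\eqref{coercive}, and absorb the small multiples of $\cX^2$.
\end{proof}

\begin{lemma}\label{remainder}
If a solution satisfies~\eqref{regime} on $[T,T_1]$, then on this interval
\begin{gather}
 \|\ep(t)\|\lec t^{-1.96}+(T_1/t)^{1/2}\|\ep(T_1)\|+|\alpha^-(t)|,\label{epest}\\
 |\dot\alpha^-+\kappa_0\alpha^-|\le o(1)\|\ep\|+Ct^{-1.96},\label{alest}
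\end{gather}
where $o(1)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{epeq}, $h=\ep$ solves~\eqref{lin} with
\[
 g_1=\cN+im^1\cdot\p_qR,\qquad g_2=\Psi+im^0\cdot\p_qR .
\]
We have $|m|\lec t^{-1.96}$ and $|\dot q|\lec t^{-1}$. By \eqref{Psiest}, \eqref{mest} and Lemma~\ref{nonlin},
\[
 \|g_2\|+t\|\p_tg_2\|_2\lec t^{-1.96},\qquad t\|g_1\|\lec(\delta_0+t^{-0.96})\|\ep\| .
\]
So Lemma~\ref{energy} applies on $[t,T_1]$ with $A\lec t^{-1.46}+(\delta_0+t^{-0.96})\cX$. For small $\delta_0$ the last term is absorbed, and \eqref{epest} follows. Estimate \eqref{alest} is~\eqref{alpha}.
\end{proof}

\subsection{Topological argument}

\begin{proof}[Proof of Proposition~\ref{shoot}]
We first note that a trapped solution has $|\cR|\lec t^{-4\eta}$, by~\eqref{Rest}. Suppose in addition that $\|\ep\|\lec t^{-1.93}$, and write $\Pi=(\Pi_1,\Pi_2)$. Then \eqref{zeq}, \eqref{gap} and \eqref{alest} give, for $t\ge T_0$,
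\begin{equation}\label{transverse}
\begin{aligned}
 |\Pi_1|=1&\implies t\frac d{dt}|\Pi_1|\le-\frac{3\eta}2+Ct^{-3\eta/2}<0,\\
 |\Pi_2|=1&\implies\frac d{dt}|\Pi_2|\le-\kappa_0+o(1)<0 .
\end{aligned}
\end{equation}
So if $\Pi(t)\in\p B$, then $\Pi\notin\bar B$ just before time $t$. In the situation of (2), the extra bound on $\ep$ follows from~\eqref{epest} with $T_1\to\infty$. This proves (2).

For (1), let $b'\in\bar B$. Choose data at time $T_1$, depending continuously on $b'$ and satisfying~\eqref{decomp}, such that
\[
 \Pi(T_1)=b',\qquad\z_0(T_1)=\z_u(T_1)=0,\qquad\|\ep(T_1)\|\lec T_1^{-1.93}.
\]
If $p<5$, take $\ep(T_1)=0$. If $p>5$, take $\ep(T_1)$ in the span of the $6N$ functions $i\p_aR$, $iY_k^\pm$, with $\alpha^+(T_1)=0$. This is possible because their Gram matrix is uniformly invertible. Indeed, the four tangent vectors of one soliton lie in the generalized kernel of $-iL$, while $Y^\pm$ are eigenvectors with eigenvalues $\pm\kappa_0$.

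Solve backward in time. As long as the solution is trapped and $\Pi\in\bar B$, \eqref{epest} gives $\|\ep\|\lec t^{-1.93}$. Integrating \eqref{zeq} from $T_1$ gives $|\z_0|+|\z_u|\lec t^{-4\eta}$, and hence $|\z|\lec t^{-5\eta/2}$. Both trapping inequalities are thus strictly improved. So the solution exists and is trapped down to the time
\[
 T^*(b')=\inf\{t\in[T,T_1]:\ \Pi\in\bar B\text{ on }[t,T_1]\}.
\]
By \eqref{transverse} and continuous dependence on the data, $T^*$ is continuous on $\bar B$, and $T^*=T_1$ on $\p B$. Thus $b'\mapsto\Pi(T^*(b'))$ is a continuous map $\bar B\to\bar B$ which is the identity on $\p B$. By Brouwer's theorem it is onto. If its value is $b\in B$, then necessarily $T^*=T$.
\end{proof}

\subsection{Difference of two solutions}

\begin{proof}[Proof of Proposition~\ref{difference}]
Let $h=\ep-\tilde\ep$ and $\hat\z=\z-\tilde\z$, and put
\[
 \cX=\sup_{[T,T_1]}t^{1/2}\|h\|,\qquad Z=\sup_{[T,T_1]}t^\eta|\hat\z| .
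\]
Note that $|q-\tilde q|\lec|\hat\z|$, and that the trapping inequalities define a convex set. Equation \eqref{epeq} can be written
\[
 i\p_t\ep=D\ep-G(q,\ep),\qquad G=f(R+\ep)-f(R)+\Psi+im\cdot\p_qR .
\]
So $h$ solves~\eqref{lin}, with $H$ and $R$ evaluated at $q$, and
\[
 g=\big[G(q,\ep)-G(q,\tilde\ep)-f'(R)h\big]+\big[G(q,\tilde\ep)-G(\tilde q,\tilde\ep)\big].
\]
Apply the mean value formula to each bracket. Lemma~\ref{nonlin}, \eqref{Psiest} and \eqref{mest} give
\[
 \|g\|\lec t^{-1.9}\big(\|h\|+|\hat\z|\big).
\]
The orthogonality conditions for the two solutions, and the definition of $\alpha^-$, give
\[
 |\lan ih,\p_aR\ran|+\big|\alpha^-[h]-(\alpha^--\tilde\alpha^-)\big|\lec\|\tilde\ep\|\,|\hat\z|\le t^{-1.9}|\hat\z| .
\]
Lemma~\ref{energy} with $g_2=0$ now yields
\begin{equation}\label{diff1}
 \cX\lec T^{-0.4}(\cX+Z)+T_1^{-1.4}+T^{1/2}|\alpha^-(T)-\tilde\alpha^-(T)| .
\end{equation}

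By~\eqref{Rest}, $t\frac d{dt}\hat\z=\cL\hat\z+\hat\cR$, where
\[
 t^\eta|\hat\cR|\lec T^{-2\eta}Z+T^{\eta-0.4}\cX .
\]
By~\eqref{gap},
\begin{align*}
 |\hat\z_s(t)|&\le\Big(\frac Tt\Big)^{4\eta}|\hat\z_s(T)|+\int_T^t\Big(\frac{t'}t\Big)^{4\eta}|\hat\cR(t')|\frac{dt'}{t'},\\
 |(\hat\z_0+\hat\z_u)(t)|&\le|\hat\z(T_1)|+\int_t^{T_1}|\hat\cR(t')|\frac{dt'}{t'}.
\end{align*}
Since $|\hat\z(T_1)|\le2T_1^{-2\eta}$, we obtain
\begin{equation}\label{diff2}
 Z\lec T^\eta|\hat\z_s(T)|+T_1^{-\eta}+T^{-2\eta}Z+T^{\eta-0.4}\cX .
\end{equation}
Add \eqref{diff1} and \eqref{diff2}, and take $T_0$ large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity, and nonexistence for stronger potentials}\label{rigid}

We now prove Proposition~\ref{enter}. Let $u$ be as in Theorem~\ref{rigidity}; we do not yet know that $(\Ga,n)$ is admissible. For large $t$, $\psi=e^{-it}u$ has a decomposition~\eqref{decomp} with $d(t)\to0$. Its relative phases differ from those in~\eqref{cluster} by $o(1)$, so they satisfy~\eqref{noslip} if $p<5$. All limits below are taken as $t\to\infty$.

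\subsection{The reduced system}

Define corrected velocities and frequencies by
\[
 \tilde v_k=v_k+\frac2{M_0}P_k(\ep),\qquad\lambda_k=\omega_k-1+\frac{2\mu}{M_0}M_k(\ep).
\]
They differ from $v_k$ and $\omega_k-1$ by $O(d^2)$. Since $f''$ is uniformly continuous on bounded sets, $\lan\cN,\p_aR\ran=B_a(\ep)+o(d^2)$. Apply~\eqref{MP} to~\eqref{epeq}, whose forcing term is $O(d^{1.96})$ in $L^2$. The terms $B_a(\ep)$ cancel those in~\eqref{mv}, and we get
\begin{equation}\label{reduced}
 \dot z=\tilde v+o(d),\quad\dot\theta=\lambda+o(d),\quad\dot{\tilde v}=\p_zU+o(d^2),\quad\dot\lambda=-\mu\,\p_\theta U+o(d^2).
\end{equation}
In particular $|\dot w|\lec dw$.

The conserved quantities equal their limits: $S(\psi)=NS_0(Q)$, $M(\psi)=NM_0$, and $P(\psi)=0$ if $\Ga=0$. Expand them at $R$. By~\eqref{decomp}, the terms linear in $\ep$ vanish for $M$, and for $P$ if $\Ga=0$. By~\eqref{Psi}, $\lan S'(R),\ep\ran=-\lan\Psi,\ep\ran=o(d^2)$. Proposition~\ref{force} therefore gives
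\begin{gather}
 \sum_k(\omega_k-1)=O(d^{1.96}),\qquad\text{and}\qquad\sum_kv_k=O(d^{1.96})\ \text{ if }\Ga=0,\label{sums}\\
 |\tilde v|^2-\frac{|\lambda|^2}\mu+\frac2{M_0}\lan H\ep,\ep\ran=2U+o(d^2).\label{balance}
\end{gather}
When $p<5$, let $\vartheta=\theta-\frac1N(\sum\theta_k)\one$. It is bounded by~\eqref{noslip}, and $\dot\vartheta=\lambda+o(d)$ by~\eqref{sums}.

\subsection{The interaction controls everything}

\begin{lemma}\label{control}
For large $t$ we have $d^2\approx w$, and for some $c>0$
\begin{equation}\label{ineq}
 2U\ge|\tilde v|^2-\frac{|\lambda|^2}\mu+c\|\ep\|^2-o(w).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case $p>5$.} Here $\mu<0$, so \eqref{balance} and \eqref{coercive} give $d\lec\sqrt w+|\alpha^+|+|\alpha^-|$. It suffices to show that $\hat\alpha^\pm=\alpha^\pm/\sqrt w$ tend to $0$. By \eqref{alpha} and $\dot w=o(w)$,
\[
 \Big|\frac d{dt}\hat\alpha^\pm\mp\kappa_0\hat\alpha^\pm\Big|\le o(1)\big(1+|\hat\alpha^+|+|\hat\alpha^-|\big).
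\]
Fix $\delta>0$. For large $t$, the region $|\hat\alpha^+|\ge\max(\delta,|\hat\alpha^-|)$ is forward invariant, and in it $|\alpha^+|$ grows exponentially. Since $\alpha^+\to0$, we must have $|\hat\alpha^+|<\max(\delta,|\hat\alpha^-|)$ for all large $t$. Then $\frac d{dt}|\hat\alpha^-|\le-\frac{\kappa_0}2|\hat\alpha^-|$ whenever $|\hat\alpha^-|\ge\delta$. So eventually $|\hat\alpha^\pm|\le\delta$.

\emph{Case $p<5$.} Now \eqref{balance} and \eqref{coercive} give $d^2\approx w+|\lambda|^2$, and it suffices to show $|\lambda|\lec\sqrt w$. Otherwise there are $t_j\to\infty$ such that $l_j=|\lambda(t_j)|$ satisfies $w(t_j)=o(l_j^2)$.

Fix $A>2\sup|\vartheta|$ and consider the interval $[t_j,t_j+A/l_j]$. As long as $w+|\lambda|^2\le4l_j^2$, we have $|\dot w|\lec l_jw$, and so $w=o(l_j^2)$. Then $\dot\lambda=o(l_j^2)$ by~\eqref{reduced}, and so $\lambda=\lambda(t_j)+o(l_j)$. By continuity these estimates hold on the whole interval. Hence $\vartheta$ moves a distance $A+o(1)$ on it, a contradiction.
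\end{proof}

\subsection{A monotone quantity}

If $p<5$, put
\[
 \kappa=\frac2{\mu|\nu|^2},\qquad I=\frac\kappa2|\vartheta|^2,\qquad J=\kappa\,\vartheta\cdot\lambda .
\]
If $p>5$, put $I=J=0$. In both cases define
\[
 \rho_0=\frac{\nu\cdot\tilde v}{|\nu|^2},\qquad\rho=\rho_0-J,\qquad\cD=|\tilde v-\rho_0\nu|^2+|\lambda|^2+\|\ep\|^2 .
\]
By \eqref{reduced} and \eqref{homog},
\begin{equation}\label{rho0}
 \dot\rho_0=-\frac{2U}{|\nu|^2}+o(w),\qquad\dot I=J+o(\sqrt w).
\end{equation}
For $p<5$ we also have
\begin{equation}\label{Jdot}
 \dot J=\kappa|\lambda|^2-\kappa\mu\,\vartheta\cdot\p_\theta U+o(w)\ge\kappa|\lambda|^2-o(w).
\end{equation}
Indeed, $U$ depends on $\theta$ only through the terms $\cos\phi_k$, whose coefficients are positive and $O(w)$. So $-\vartheta\cdot\p_\theta U$ is a sum of the terms $\phi_k\sin\phi_k$ with the same coefficients, and $\phi_k\sin\phi_k\ge-o(1)$ by~\eqref{noslip}.

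Combine these relations with \eqref{ineq} and $|\tilde v|^2=\rho_0^2|\nu|^2+|\tilde v-\rho_0\nu|^2$. For either sign of $\mu$, the result is
\begin{equation}\label{mono}
 \dot\rho\le-\rho_0^2-c\cD+o(w).
\end{equation}

\begin{lemma}
For large $t$, $\rho\approx\sqrt w$.
\end{lemma}

\begin{proof}
Clearly $|\rho|\lec\sqrt w$. For a small fixed $c_1>0$, consider the interval from $t$ to $t^+=t+c_1w(t)^{-1/2}$. On it $w\approx w(t)$, and $\nabla U$ varies by $O(c_1w(t))$. By Proposition~\ref{Uprop}(1) and~\eqref{reduced}, the component of $(\tilde v,\lambda)$ in a fixed direction has derivative $\gec w(t)$ throughout the interval. Hence
\[
 \int_t^{t^+}\big(|\tilde v|^2+|\lambda|^2\big)\gec c_1^3\sqrt{w(t)} .
\]
By~\eqref{mono}, $\rho(t)-\rho(t^+)\gec\sqrt{w(t)}$ for large $t$. The iterates of $t\mapsto t^+$ tend to infinity, and $\rho\to0$. Summing over them gives $\rho(t)\gec\sqrt{w(t)}$.
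\end{proof}

\subsection{The rescaled dynamics}

Introduce a new time $s$ by $ds=\rho\,dt$, and write $'$ for $d/ds$. Since $|\dot w|\lec w^{3/2}$, we have $\rho\gec1/t$, so $s\to\infty$. Let
\[
 \hat z=z+\nu\log\rho,\qquad V=\tilde v/\rho,\qquad\Lambda=\lambda/\rho,\qquad\gamma=-\dot\rho/\rho^2 .
\]
Then $V,\Lambda,\gamma$ are bounded, and $w(\hat z)=w(z)/\rho^2\approx1$. System~\eqref{reduced} becomes
\begin{equation}\label{rescaled}
\begin{aligned}
 \hat z'&=V-\gamma\nu+o(1),&V'&=\p_zU(\hat z,\theta)+\gamma V+o(1),\\
 \theta'&=\Lambda+o(1),&\Lambda'&=-\mu\,\p_\theta U(\hat z,\theta)+\gamma\Lambda+o(1).
\end{aligned}
\end{equation}
In particular $V$, $\Lambda$ and $\nabla U(\hat z,\theta)$ are uniformly Lipschitz in $s$. Our Lyapunov function is
\[
 \cF=\frac{\nu\cdot\hat z}{|\nu|^2}+I .
\]
It is bounded below, by Proposition~\ref{Uprop}(2). Using \eqref{rho0}, the identity $\rho(\rho_0+J)=\rho_0^2-J^2$, and \eqref{mono}, we find
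\begin{equation}\label{lyap}
 \cF'=\frac{\rho_0+J}\rho-\gamma+o(1)=\frac{\dot\rho+\rho_0^2-J^2}{\rho^2}+o(1)\le-c\frac{\cD}{\rho^2}+o(1).
\end{equation}

\begin{lemma}\label{stall}
Suppose that $s_j\to\infty$ and $\liminf_j\,[\cF(s_j+1)-\cF(s_j)]\ge0$. Then $(\Ga,n)$ is admissible and, uniformly on $[s_j,s_j+1]$,
\[
 V\to\nu,\qquad\Lambda\to0,\qquad\nabla U(\hat z,\theta)\to(-\nu,0),\qquad\cF\to\cF_*:=\frac{\nu\cdot\xi}{|\nu|^2}.
\]
\end{lemma}

\begin{proof}
By~\eqref{lyap}, both $\cD/\rho^2$ and $\cF'$ tend to $0$ in $L^1(s_j,s_j+1)$. The Lipschitz bounds then show that $\Lambda$, and the component of $V$ orthogonal to $\nu$, tend to $0$ uniformly. Hence $J/\rho\to0$, $\rho_0/\rho\to1$, and $V\to\nu$. The first equality in~\eqref{lyap} now gives $\gamma\to1$ in $L^1$.

Integrate the equations for $V$ and $\Lambda$ over subintervals. This shows that the integrals of $\nabla U(\hat z,\theta)+(\nu,0)$ over all subintervals tend to $0$. That function is uniformly Lipschitz, so it tends to $0$ uniformly. By Proposition~\ref{Uprop}(3), $(\Ga,n)$ is admissible, $\nu\cdot\hat z\to\nu\cdot\xi$, and $e^{i\phi_k}\to1$. If $p<5$, then \eqref{noslip} forces $\phi_k\to0$, and so $I\to0$.
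\end{proof}

If $(\Ga,n)$ were not admissible, the lemma would give $c>0$ with $\cF(s+1)\le\cF(s)-c$ for all large $s$. This is impossible, since $\cF$ is bounded below. So $(\Ga,n)$ is admissible. In particular $\Ga<2$.

In the same way, for each $\delta>0$ there is $c_\delta>0$ such that, for large $s$,
\[
 |\cF(s)-\cF_*|\ge\delta\implies\cF(s+1)\le\cF(s)-c_\delta .
\]
If $\cF(s)\le\cF_*-\delta$ at some large $s$, then $\cF(s+j)\to-\infty$, which is impossible. For the same reason, the sequence $\cF(s+j)$ must fall below $\cF_*+\delta$. Since $\cF'\le o(1)$, it then stays below $\cF_*+2\delta$, and $\cF\le\cF_*+3\delta$ at the intermediate times. Thus $\cF\to\cF_*$, and Lemma~\ref{stall} applies to every sequence $s_j\to\infty$.

Consequently $V\to\nu$, $\Lambda\to0$, $e^{i\phi_k}\to1$ and $\hat z\to\xi$ (modulo $\R\one$ if $\Ga=0$). Also $2U/\rho^2\to|\nu|^2$, by~\eqref{homog}. Then \eqref{ineq} gives $\|\ep\|=o(\rho)$. Next, \eqref{rho0} and the equality in \eqref{Jdot} give $\gamma\to1$. Since $\gamma=\frac d{dt}\frac1\rho$, it follows that $t\rho\to1$.

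Now $d\lec1/t$. By \eqref{sums} and \eqref{mest}, the time derivative of $\sum\theta_k$ is $O(t^{-1.96})$, and so is that of $\sum z_k$ if $\Ga=0$. These sums therefore converge. Apply a phase rotation, and a translation if $\Ga=0$, and shift the $\theta_k$ by multiples of $2\pi$. We arrive at
\begin{equation}\label{qual}
 \z(t)\to0,\qquad t\|\ep(t)\|\to0 .
\end{equation}

\subsection{The rate of convergence}

By~\eqref{qual} we may let $T_1\to\infty$ in Lemma~\ref{remainder}, which gives $\|\ep\|\lec t^{-1.96}+|\alpha^-|$. Inserting this in~\eqref{alest}, we get
\[
 \frac d{dt}|\alpha^-|\le-\frac{\kappa_0}2|\alpha^-|+Ct^{-1.96}
\]
for large $t$. Hence $|\alpha^-|+\|\ep\|\lec t^{-1.96}$, and \eqref{Rest} applies.

For large $T$ and any $A>T$, let
\[
 Z_A=\sup_{t\ge T}\ \min(t,A)^{3\eta}\,|\z_s(t)+\z_u(t)|<\infty .
\]
Apply Duhamel's formula to~\eqref{zeq}, forward from $T$ for $\z_s$ and backward from infinity for the bounded function $\z_u$. By \eqref{gap} and \eqref{Rest},
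\[
 Z_A\lec T^{3\eta}+Z_A\sup_{t\ge T}|\z(t)|,
\]
with a constant independent of $T$ and $A$. Fix $T$ large enough to absorb the last term, and let $A\to\infty$. We obtain $|\z_s+\z_u|\lec t^{-3\eta}$. Finally $t\dot\z_0=O(t^{-6\eta})$ and $\z_0\to0$, so $|\z_0|\lec t^{-6\eta}$. This proves Proposition~\ref{enter}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Properties of the interaction potential}\label{Uproof}

\begin{proof}[Proof of Proposition~\ref{Uprop}]
Let $W_k=Ke^{z_k-z_{k+1}+i\phi_k}$, so that $W_0=W_N=0$. The bound on $\nabla^2U$ is clear. Evenness of $U$ in $\theta$ gives $\p_z\p_\theta U(\xi,0)=0$. Differentiating \eqref{homog} gives $A_z\nu=2\nu$.

\emph{The case $\Ga=0$.} Here
\[
 \sum_{j\le k}(\p_{z_j}+i\p_{\theta_j})U=W_k,\qquad-\sum_{j\le k}\nu_j=k(N-k)=:b_k,\qquad\nu\cdot z=\sum_kb_k(z_{k+1}-z_k).
\]
These identities give (1) and (2). They also give (3), since $\nabla U\to(-\nu,0)$ means $W_k\to b_k>0$. Both $A_z$ and $A_\theta$ have the quadratic form $\sum b_k(y_{k+1}-y_k)^2$, which gives (4).

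\emph{The case $\Ga>0$.} Put $\tau=1-r$, $W_-=Ke^{2z_n}$ and $W_+=Ke^{-2z_{n+1}}$. Then $|W_n|^2=W_-W_+$ and
\[
 U=\sum_{k\ne n}\re W_k+\tau\re W_n-\frac r2(W_-+W_+).
\]
Summing partial derivatives,
\begin{equation}\label{partial}
\begin{gathered}
 \sum_{j\le k}(\p_{z_j}+i\p_{\theta_j})U=W_k\quad(k<n),\qquad\sum_{j>k}(\p_{z_j}+i\p_{\theta_j})U=-W_k\quad(k>n),\\
 \sum_{j\le n}(\p_{z_j}+i\p_{\theta_j})U=\tau W_n-rW_-,\qquad\sum_{j>n}(\p_{z_j}+i\p_{\theta_j})U=-\tau W_n+rW_+ .
\end{gathered}
\end{equation}
Since $\Ga\neq2$, we have $\tau\neq r$. So on the closed cone $\{|W_n|^2=W_-W_+,\ W_\pm\ge0\}$, the last two expressions vanish together only at the origin. By homogeneity they control $|W_n|+W_-+W_+$, and (1) follows.

For $1\le k<N$, $k\ne n$, define positive numbers
\[
 b_k=-\sum_{j\le k}\nu_j=k(2n-k)\quad(k<n),\qquad b_k=\sum_{j>k}\nu_j=(N-n)^2-(k-n)^2\quad(k>n).
\]
Summation by parts gives
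\[
 \nu\cdot z=\sum_{k\ne n}b_k(z_{k+1}-z_k)-n^2z_n+(N-n)^2z_{n+1},
\]
where terms with a zero coefficient are omitted. This implies (2).

By~\eqref{partial}, the equation $\nabla U=(-\nu,0)$ is equivalent to
\begin{equation}\label{equil}
 W_k=b_k\quad(k\ne n),\qquad\tau W_n-rW_-=n^2,\qquad\tau W_n-rW_+=(N-n)^2 .
\end{equation}
For a sequence as in (3), every limit point of $(W_k,W_\pm)$ solves \eqref{equil} and lies in the cone above. If $n=0$ or $n=N$, then $W_n=0$ and there is no solution. Otherwise $y=\tau W_n$ is real, $y\ge\max(n^2,(N-n)^2)$, and the cone condition reads
\[
 \Big(1-\frac{n^2}y\Big)\Big(1-\frac{(N-n)^2}y\Big)=\frac{r^2}{\tau^2}=\frac{\Ga^2}4 .
\]
On this range of $y$ the left side increases from $0$ to its limit $1$. So there is no solution if $\Ga>2$, and exactly one if $\Ga<2$. In the latter case all the $W_k$ and $W_\pm$ are positive. They determine $z=\xi$ and $e^{i\phi_k}=1$, which proves (3).

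At this point the quadratic form of $A_\theta$ is a sum of all the $(y_{k+1}-y_k)^2$ with positive coefficients. That of $A_z$ is
\[
 \sum_{k\ne n}b_k(y_{k+1}-y_k)^2+\Big[\tau W_n(y_{n+1}-y_n)^2-2rW_-y_n^2-2rW_+y_{n+1}^2\Big].
\]
The $N-2$ differences in the first sum, together with $y_n$ and $y_{n+1}$, are coordinates on $\R^N$. The binary form in brackets has determinant
\[
 4r^2W_n^2-2r\tau W_n(W_-+W_+)\le4r(r-\tau)W_n^2<0 .
\]
So $A_z$ has $N-1$ positive eigenvalues and one negative eigenvalue. This proves (4).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the force law estimates}\label{forceproof}

\begin{proof}[Proof of Proposition~\ref{force}]
\emph{Step 1: a formula for $\Psi$.} We have
\[
 De^{-\beta|x|}=(1-\beta^2)e^{-\beta|x|}+(2\beta+\Ga)\delta .
\]
By the choice of $C_k$, the delta terms cancel in $D(Q_k+C_k)$:
\begin{equation}\label{DR}
 D(Q_k+C_k)=D_0Q_k+(1-\beta_k^2)C_k .
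\end{equation}
Using $Q_\omega'/Q_\omega=-\sqrt\omega\tanh(\frac{p-1}2\sqrt\omega\,x)$, we also compute $iX\cdot\p_qC_k=(1-\beta_k^2)C_k+\varrho_k$, where
\[
 \varrho_k=i\sgn(z_k)\,v_k\sqrt{\omega_k}\Big[1-\tanh\Big(\frac{p-1}2\sqrt{\omega_k}\,|z_k|\Big)\Big]C_k .
\]
Therefore
\begin{equation}\label{Psiform}
 \Psi=f(R)-\sum_kf(Q_k)+\sum_k\varrho_k .
\end{equation}

\emph{Step 2: size estimates.} Let $\sigma_k=e^{-0.99|x-z_k|}$ for $1\le k\le N$. Let $\sigma_0=w^{0.495}e^{-0.99|x|}$ if $\Ga>0$, and $\sigma_0=0$ otherwise. Consider derivatives of order at most three in $q$ and at most one in $x$. For small $d$, those of $Q_k$, $C_k$ and $\varrho_k$ are $O(\sigma_k)$, $O(\sigma_0)$ and $O(w^{0.495}\sigma_0)$ respectively. Moreover
\[
 \sigma:=\sigma_0^2+\sum_{0\le j<k\le N}\sigma_j\sigma_k\qquad\text{satisfies}\qquad\|\sigma\|_{L^1\cap L^\infty}\lec w^{0.98}.
\]
This gives \eqref{gram2} and the expansions of $M(R)$ and $P(R)$.

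Since $f\in C^2$ and $f(0)=f'(0)=0$, the function $f(R)-\sum f(Q_k)$ and its first derivatives are $O(\sigma)$. So is every term in its second derivatives (at most one of them in $x$), except possibly
\[
 \big(f''(R)-f''(Q_k)\big)[\p Q_k,\p Q_k].
\]
If $p\ge3$, this term is $O(\sigma)$ because $f''$ is locally Lipschitz. If $2<p<3$, we use
\begin{equation}\label{holder}
 |f''(y+y')-f''(y)|\lec|y|^{p-3}|y'|\qquad(y\ne0).
\end{equation}
This follows from the mean value theorem when $|y'|\le|y|/2$, and from homogeneity otherwise. Since $|\p Q_k|\lec(1+|x-z_k|)|Q_k|$, the term in question is bounded by
\[
 (1+|x-z_k|)^2|Q_k|^{p-1}|R-Q_k|\lec\sigma .
\]
This proves~\eqref{Psiest}.

\emph{Step 3: the action at rest.} Let $v=0$ and $\omega=\one$. Put $\tilde Q=\sum Q_k$ and $C=\sum C_k=-r\tilde Q(0)e^{-|x|}$. By~\eqref{DR}, $DR=\sum f(Q_k)$.

At a given point $x$, let $Q_l$ be the soliton of largest modulus, and put $\varsigma=|C|+\sum_{j\ne l}|Q_j|$. Since $Q\approx e^{-|x|}$, we have $\varsigma\lec|Q_l|$ and $\varsigma|Q_l|\lec w$. Hence $\varsigma\lec\sqrt w$. Taylor's formula at $Q_l$ gives
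\[
 \Big|F(R)-\sum_kF(Q_k)-\sum_k\re f(Q_k)\overline{(R-Q_k)}\Big|\lec|Q_l|^{p-1}\varsigma^2\lec w^{3/2}\sum_k|Q_k|^{p-2}.
\]
The last sum is integrable, because $p>2$. It follows that
\[
 S(R)=NS_0(Q)-\frac12\sum_k\lan f(Q_k),R-Q_k\ran+O(w^{3/2}).
\]

From $Q=\frac12e^{-|\cdot|}*Q^p$ we get $\sum_k\lan f(Q_k),C\ran=-2r|\tilde Q(0)|^2$, and also $\int Q^pe^x=2c_p$. The bound $|Q(x)-c_pe^x|\lec e^{3x/2}$ holds on all of $\R$. So for $j\neq k$,
\[
 \lan f(Q_k),Q_j\ran=2c_p^2e^{-|z_j-z_k|}\cos(\theta_j-\theta_k)+O(w^{3/2}).
\]
Finally, if $\Ga>0$, then $\tilde Q(0)=c_p(e^{z_n+i\theta_n}+e^{-z_{n+1}+i\theta_{n+1}})+O(w)$. Since $2c_p^2=KM_0/2$, we conclude that
\begin{equation}\label{Delta}
 \Delta(z,\theta):=S(R)-NS_0(Q)+\frac{M_0}2U=O(w^{3/2}).
\end{equation}

\emph{Step 4: the forces.} At rest $X=0$, so $\p_aS(R)=-\lan\Psi,\p_aR\ran$. By~\eqref{Psiest}, the third derivatives of $\Delta$ are $O(w^{0.98})$. Interpolating with~\eqref{Delta} on a ball of radius $w^{1/6}$ gives
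\[
 |\nabla\Delta|\lec w^{3/2-1/6}+w^{0.98+1/3}\lec w^{1.3}.
\]
This is~\eqref{law} at rest. By~\eqref{Psiest}, changing $(v,\omega)$ costs $O(dw^{0.98})$, so \eqref{law} holds in general.

By \eqref{Psi}, \eqref{Psiest} and \eqref{gram2}, the $q$-derivatives of $S(R)-\sum S_0(Q_k)$ are $O(w^{0.98})$. So this difference equals $-\frac{M_0}2U+O(d^{2.6})$. It remains to note that
\[
 S_0(Q_k)=S_0(Q_{\omega_k})+\frac{v_k^2}4M(Q_{\omega_k}),\qquad\frac d{d\omega}S_0(Q_\omega)=-(\omega-1)\frac d{d\omega}M(Q_\omega).
\]
These identities give~\eqref{SR}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Some computations}

\begin{proof}[Proof of Lemma~\ref{nonlin}]
Let $\p$ be any first derivative in $x$ or $q$. We claim that, for complex $|y|\le1$,
\begin{equation}\label{key}
 |f''(R+y)-f''(R)|\,|\p R|\lec|y|+t^{-2}.
\end{equation}
This is clear if $p\ge3$. It is also clear for $|x|\ge\sqrt t$, where $|\p R|\lec t^{-2}$.

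Let $2<p<3$ and $|x|\le\sqrt t$. By~\eqref{regime}, the arguments of all the $Q_k(x)$ are $O(\delta_0)+o(1)$. Since $|Q_\omega'|\le\sqrt\omega\,Q_\omega$, we have $|Q_k(0)|e^{-\sqrt{\omega_k}|x|}\le|Q_k(x)|$. Hence $|C_k|\le(r+o(1))|Q_k|$. As $r<1$, it follows that $\re R\gec\sum|Q_k|$ if $\delta_0$ is small. Therefore
\[
 |R|^{p-3}|\p R|\lec\sum_k\Big[(1+|x-z_k|)|Q_k|^{p-2}+(1+|x|+|z_k|)|C_k|^{p-2}\Big]\lec1,
\]
and \eqref{key} follows from~\eqref{holder}.

The $x$-derivative of $(f'(R+\ep)-f'(R))h$ is
\[
 \big(f''(R+\ep)-f''(R)\big)[\p_xR,h]+f''(R+\ep)[\p_x\ep,h]+\big(f'(R+\ep)-f'(R)\big)\p_xh .
\]
So \eqref{key} gives the first estimate of the lemma. Next,
\[
 \cN=\int_0^1\big(f'(R+s\ep)-f'(R)\big)\ep\,ds,\qquad\p_a\cN=\int_0^1\big(f''(R+s\ep)-f''(R)\big)[\p_aR,\ep]\,ds .
\]
Hence $\|\cN\|+\|\p_q\cN\|_2\lec\epsilon_t\|\ep\|$.

Finally, by~\eqref{modeq}, $m^1$ solves a linear system with the same matrix as in~\eqref{modeq}, and with right side
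\[
 \lan i\ep,m^0\cdot\p_q\p_aR\ran-\lan\cN,\p_aR\ran-\lan\ep,\p_a\Psi\ran .
\]
The matrix is uniformly invertible and has bounded derivatives in $(q,\ep)$. By \eqref{Psiest}, \eqref{mest} and the bounds just proved, the right side and its $q$-derivatives are $O(\epsilon_t\|\ep\|)$, and its $\ep$-derivative is $O(\epsilon_t)$. This gives the remaining estimates.
\end{proof}

\end{document}
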